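# On the price of shifting the von Neumann cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moving a quantized system to the classical side of the von Neumann cut should turn quantum dynamics into a completely positive hybrid dynamics. I determine when, and how accurately, it does. The system to be moved undergoes phase-space diffusion of strength $D$. It interacts with a second, noiseless system through a smooth Hamiltonian with bounded forces, which may be nonlinear and non-commuting. An explicit hybrid equation with retarded back-reaction reproduces the joint quantum state with Bures error $O(\sqrt\hbar)$ at fixed $D$ and time. This rate is optimal. No spectral gap and no smoothness of the observables are needed. For weak noise the threshold is $D\sim\sqrt\hbar$: above it a Markovian hybrid description exists, and at or below it a simple detector defeats every hybrid description. The explicit equation is proved accurate for $D\gg\hbar^{1/3}$.

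## 1. Introduction

Diósi [1] argued that the predictions of hybrid dynamics survive a shift of the classical–quantum boundary. His hybrid state is a partial Husimi function [1,2]. It must obey an analyticity condition, and the robustness is asymptotic and restricted to observables that vary slowly over a Planck cell. Present-day hybrid equations are completely positive on all hybrid states, sharp ones included [3,4]. Their emergence from quantum dynamics has been studied in linear models, in perturbation theory and in formal limits [5–8]. Error bounds and a sharp noise threshold are known when the *whole* system turns classical [9–11]. I know of neither for a classical subsystem that feels the full back-reaction of a generic quantum partner. Both are given here.

Sec. 2 fixes the quantum model and the measure of error. Sec. 3 presents the hybrid equation. In Sec. 4 it is applied to a detector, which also supplies a lower bound valid for every hybrid theory. Sec. 5 proves the upper bounds and compares them with earlier work. Open points are listed in Sec. 6.

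## 2. Decohered Universe: $C\otimes Q$

Before the shift, both parts are quantized. The part $C$ has $n$ canonical pairs, scaled so that $x$ and $p$ have the same dimension. The part $Q$ has any finite dimension and may include an idle reference system. The Hamiltonian is

$$
\hat H=\;:\!H_C(\hat x,\hat p)\!:+\;\hat H_Q(\hat x,\hat p). \tag{1}
$$

Here $H_C$ is a real polynomial of degree at most two. The operator $\hat H_Q$ is the Weyl quantization of a smooth Hermitian matrix function whose derivatives of every order $\ge1$ are bounded. It contains the Hamiltonian of $Q$, which may be arbitrarily large, the interaction, and any anharmonic potential of $C$. The environment acts on $C$ alone (repeated indices are summed):

$$
\frac{d\hat\rho}{dt}=-\frac i\hbar[\hat H,\hat\rho]-\frac D{\hbar^2}\Big([\hat x_j,[\hat x_j,\hat\rho]]+[\hat p_j,[\hat p_j,\hat\rho]]\Big). \tag{2}
$$

For $q=1,2,3$, let $v_q$ be the sum of the operator norms of the quantized $q$-th partial derivatives of $H_Q$, over all ordered $q$-tuples of phase-space directions. Add to $v_2$ the corresponding sum for $H_C$. The $v_q$ stay bounded as $\hbar\to0$ by the Calderón–Vaillancourt theorem [12]. Define

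$$
\lambda=\min_{q=1,2,3}\Big(\frac{2D}{v_q}\Big)^{1/q},\qquad \varepsilon=\frac{\sqrt{\hbar/2}}{\lambda}. \tag{3}
$$

For weak noise, $\varepsilon=v_1\sqrt{\hbar/2}/2D$. This is roughly the distance, in Planck cells, that the back-reaction can move $C$ during one decoherence time.

I use the time $s=2Dt/\hbar$, the coordinates $\alpha=(x+ip)/\sqrt{2\hbar}$, and $\partial_j=\partial/\partial\alpha_j$, $\bar\partial_j=\partial/\partial\bar\alpha_j$. Let $a_j$ be the annihilation operators, $N=a_j^\dagger a_j$, $T(\alpha)=\exp(\alpha_ja_j^\dagger-\bar\alpha_ja_j)$ and $|\alpha\rangle=T(\alpha)|0\rangle$. Eq. (2) becomes

$$
\frac{d\hat\rho}{ds}=\mathcal L\hat\rho=-i[\hat H/2D,\hat\rho]-[a_j^\dagger,[a_j,\hat\rho]]. \tag{4}
$$

Put

$$
h=H_C/2D,\qquad X(\alpha)=T(\alpha)^\dagger\hat H_QT(\alpha)/2D,\qquad G(\alpha)=\langle0|X(\alpha)|0\rangle. \tag{5}
$$

Then $\bar\partial_jX=[a_j,X]$ and $\partial_jX=[X,a_j^\dagger]$. The matrix $2DG$ is the normal-ordered symbol used as hybrid Hamiltonian in [1].

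For an array of operators, $\|\cdot\|_\Sigma$ denotes the sum of the norms of its entries. Each prime will stand for a fixed choice of $\partial$ or $\bar\partial$. By (3),

$$
\|X'\|_\Sigma\le\varepsilon,\qquad \|X''\|_\Sigma+\|h''\|_\Sigma\le\varepsilon^2,\qquad \|X'''\|_\Sigma\le\varepsilon^3, \tag{6}
$$

and the same holds with $G$ in place of $X$.

For $\varepsilon\le1/4$, and also for any linear Hamiltonian, $\hat H/2D$ is $N$-bounded with relative bound below one. Hence $-i\hat H/2D-N-n/2$ generates a contraction semigroup on the domain of $N$. Davies' construction [13] then gives a strongly continuous semigroup $e^{s\mathcal L}$ of positive trace-norm contractions, whose generator acts as (4) on dyads of Schwartz vectors. This defines the solution of (2).

After the shift, a state of $C\times Q$ is a measure $\varrho(d\alpha)$ with values in the positive operators on $Q$ and total trace one. No analyticity is imposed. It is quantized by

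$$
\mathcal P\varrho=\int|\alpha\rangle\langle\alpha|\otimes\varrho(d\alpha). \tag{7}
$$

Errors are measured in the Bures distance, $d_B(\hat\rho,\hat\rho')^2=2-2\|\sqrt{\hat\rho}\sqrt{\hat\rho'}\|_1$. It does not increase under measurements, and

$$
\tfrac12\|\hat\rho-\hat\rho'\|_1\le d_B\le\|\hat\rho-\hat\rho'\|_1^{1/2}.
$$

It therefore controls every bounded observable. If $\Phi,\Phi'$ are random vectors of unit mean square norm, Uhlmann's theorem [14] gives

$$
d_B(\mathbb E\,\Phi\Phi^\dagger,\mathbb E\,\Phi'\Phi'^\dagger)^2\le2-2\,\mathrm{Re}\,\mathbb E\langle\Phi,\Phi'\rangle. \tag{8}
$$

The least error that any hybrid state can achieve is $d_{\rm hyb}(\hat\rho)=\inf_\varrho d_B(\hat\rho,\mathcal P\varrho)$.

## 3. Retarded hybrid dynamics for $C\times Q$

Let $b_j=-i\bar\partial_jh$ be the Hamiltonian velocity of $C$ alone, and let $B_j=\bar\partial_jG$. The instantaneous back-reaction velocity would be the operator $-iB_j$. I replace it by an average over the recent free evolution of $Q$:

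$$
\ell_j=2M_j,\qquad M_j=-i\int_0^\infty e^{-2u}\,e^{-iGu}B_j\,e^{iGu}\,du. \tag{9}
$$

The memory time is $\hbar/4D$ in physical units. Equivalently, $M_j$ is the unique solution of

$$
2M_j+i[G,M_j]=-iB_j. \tag{10}
$$

With $\Lambda=\frac12(B_j^\dagger M_j+M_j^\dagger B_j)$, the hybrid equation is

$$
\begin{aligned}
\frac{\partial\varrho}{\partial s}={}&-i[G+\Lambda,\varrho]-\partial_j\big((b_j+\ell_j)\varrho\big)-\bar\partial_j\big(\varrho(\bar b_j+\ell_j^\dagger)\big)\\
&+\partial_j\bar\partial_j\varrho+\ell_j\varrho\ell_j^\dagger-\tfrac12[\ell_j^\dagger\ell_j,\varrho]_+ .
\end{aligned} \tag{11}
$$

It is time-local and has no free parameter. Its diffusion term is that of (2).

The solution is defined as follows. Let $W_j$ be complex Wiener processes with $dW_jd\bar W_l=\delta_{jl}ds$ and $dW_jdW_l=0$. Choose a random pair $(\alpha_0,\psi_0)$, independent of $W$, with $\|\psi_0\|=1$ and $\varrho_0(\cdot)=\mathbb E[\psi_0\psi_0^\dagger;\alpha_0\in\cdot\,]$. Solve

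$$
d\alpha_j=b_j\,ds+dW_j,\qquad d\psi=-(iG+Z)\psi\,ds+\ell_j\psi\,d\bar W_j, \tag{12}
$$

where $Y=M_j^\dagger M_j$ and $Z=i\Lambda+2Y$. Since $\ell$ is bounded, $\|\psi\|^2$ is a martingale with finite moments of all orders. By Itô's formula, $\varrho_s(\cdot)=\mathbb E[\psi_s\psi_s^\dagger;\alpha_s\in\cdot\,]$ solves (11) weakly. This form shows that the dynamics is completely positive and trace preserving on all hybrid states. It belongs to the diffusive class of [3,4].

A heuristic remark, not used below, explains the retardation. At a Bohr frequency $\omega$ of $Q$, the diffusion of $\alpha$ drives transitions with an amplitude proportional to $1/\omega$. Complete positivity requires the extra Lindblad term, which changes this to $1/\omega+2i/(2-i\omega)$. The modulus is unchanged, so the transition rate stays correct. The unretarded choice would give $1/\omega+i$ and a wrong rate.

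## 4. Measurement interaction and the least possible error

Take one pointer with $H_C=0$ and $\hat H_Q=v\hat pA$, where $A=\sum_c cP_c$ is a spectral decomposition and $\|A\|=1$. Then $\hat H/2D=i\varepsilon(a^\dagger-a)A$, $\ell=\varepsilon A$ and $\Lambda=0$.

Start (11) from the sharp point $\alpha=0$ and a state $\rho_Q$. The diagonal blocks obey drift–diffusion equations. Thus $P_c\varrho P_c$ is $P_c\rho_QP_c$ times a Gaussian centred at $x=vct$ with variance $2Dt$. Positivity and the Schwarz inequality bound the other blocks:

$$
\int\|P_c\varrho P_{c'}\|_1\le\sqrt{p_cp_{c'}}\;e^{-v^2(c-c')^2t/16D},\qquad p_c=\mathrm{tr}\,P_c\rho_Q. \tag{13}
$$

Collapse and Born's rule follow, as in [1]. The same detector limits the accuracy of every hybrid theory.

**Proposition.** *Let $A=\sigma_z$, with the spin initially in $(|+\rangle+|-\rangle)/\sqrt2$ and uncorrelated with the pointer. Put $\eta=\min(\varepsilon,\frac12)$ and $s=\eta/\varepsilon\le1$. For any initial pointer state, the solution of (4) obeys*

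$$
d_{\rm hyb}(\hat\rho_s)\ge\eta/10. \tag{14}
$$

*If the pointer starts in $|0\rangle$, then $\|\hat\rho_s-\hat\rho'\|_1\ge\eta^2/6$ for every separable state $\hat\rho'$.*

*Proof.* Eq. (4) is the average over displacements of the pointer by $dW\pm\varepsilon\,ds$, for spin $\pm$. Composing them gives $U_\pm=e^{i\theta_\pm}T(W_s\pm\eta)$. With $w=\mathrm{Im}\,W$,

$$
\theta=\theta_+-\theta_-=2\varepsilon\int_0^s(2u-s)\,dw_u .
$$

This Gaussian variable is independent of $W_s$, and $\mathbb Ee^{i\theta}=e^{-\eta^2s/3}$.

The observable $O=T(2\eta)\otimes|+\rangle\langle-|+{\rm H.c.}$ has eigenvalues $\pm1$. Since $U_+^\dagger T(2\eta)U_-=e^{-i\theta-2i\eta w_s}$, we have $\langle O\rangle=e^{-4\eta^2s/3}$. In any state (7), however, $\langle O\rangle\le e^{-2\eta^2}$. The outcome $-1$ thus has probability at most $\pi_1=(1-e^{-4\eta^2/3})/2$ in the true state, and at least $\pi_2=(1-e^{-2\eta^2})/2\le\eta^2$ in the hybrid one. Hence

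$$
d_B\ge\sqrt{\pi_2}-\sqrt{\pi_1}\ge\frac{\pi_2-\pi_1}{2\eta}\ge\frac\eta6e^{-2\eta^2}\ge\frac\eta{10}.
$$

For the second claim, use the coherent states $|\pm\eta\rangle$ to form the partial-transposition witness

$$
F=|{-\eta},+\rangle\langle-\eta,+|+|\eta,-\rangle\langle\eta,-|-\big(|{-\eta},-\rangle\langle\eta,+|+{\rm H.c.}\big).
$$

Its norm is at most 2. Its mean in a product vector $\phi\otimes\xi$ is at least $(|\langle-\eta|\phi\rangle\xi_+|-|\langle\eta|\phi\rangle\xi_-|)^2\ge0$. In the true state,

$$
\langle F\rangle=\mathbb Ee^{-|W_s+2\eta|^2}-\mathrm{Re}\,\mathbb Ee^{i\theta-|W_s|^2+2i\eta w_s}
=\frac{e^{-4\eta^2/(1+s)}-e^{-\eta^2s/(1+s)-\eta^2s/3}}{1+s}.
$$

For $s\le1$ and $\eta\le\frac12$ this is at most $-\frac12(e^{-5\eta^2/6}-e^{-2\eta^2})\le-\eta^2/3$. ∎

If $D=O(\sqrt\hbar)$, then $\eta$ stays bounded away from zero, and so does the entanglement across the cut. No other rule for quantizing classical points can help, because every such rule produces separable states.

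## 5. The error of shifting the boundary

Throughout, $0<\varepsilon\le1/4$, and initial hybrid states have finite second moments.

**Theorem 1.** *Let $\varrho_t$ solve (11), and let $\hat\rho_t$ solve (2) with $\hat\rho_0=\mathcal P\varrho_0$. Then, for all $t\ge0$,*

$$
d_B(\hat\rho_t,\mathcal P\varrho_t)^2\le\frac{\hbar}{\lambda^2}\Big(1+\frac{13Dt}{\lambda^2}+\frac{2L_t}{\lambda}\Big). \tag{15}
$$

*Here $L_t=\int_0^t\langle|\nabla H_C|^2\rangle_{t'}^{1/2}dt'$, the average being taken in $\varrho_{t'}$.*

The dimension of $Q$ and the size of its own Hamiltonian do not enter. The back-reaction speed in (11) is at most $v_1$, and $b$ is affine. By Gronwall's inequality, $L_t$ is therefore bounded on bounded time intervals, uniformly in $\hbar,D\le1$, if the initial second moments of $x,p$ are bounded.

At fixed $D$ and $t$ the error is thus $O(\sqrt\hbar)$, and (14) shows that this cannot be improved. If $H_C=0$, the error remains small for $t\ll1/\hbar$. For weak noise and fixed $t$ it is $O(\sqrt{\hbar/D^3})$. Still weaker noise, and arbitrary initial states, are covered by the second theorem.

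**Theorem 2.** *(a) Let $\hat\rho_0$ be any state in which the variances of all $\hat x_j,\hat p_j$ have a finite sum $\Delta^2$. Then, for all $t\ge0$,*

$$
d_{\rm hyb}(\hat\rho_t)\le\varepsilon+\frac{\Delta}{\sqrt\hbar}\,e^{-2Dt/\hbar}. \tag{16}
$$

*(b) For every $t_*<\infty$ there is a Markovian, completely positive, trace-preserving hybrid dynamics with the following properties. Its quantum part is $Q$. Its classical variables are $\alpha$ and a point $E$ of a compact finite-dimensional manifold. Start it from any $\varrho_0$ and a fixed $E_0$, and let $\tilde\varrho_t$ be its solution with $E$ integrated out. If $\hat\rho_0=\mathcal P\varrho_0$, then $d_B(\hat\rho_t,\mathcal P\tilde\varrho_t)\le\varepsilon$ for all $t\le t_*$.*

For bounded $v_q$, the condition $D\gg\sqrt\hbar$ implies $\varepsilon\to0$. Together with the Proposition, this identifies $D\sim\sqrt\hbar$ as the threshold for a hybrid description that is accurate at all instants.

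The proofs rewrite (4) in a randomly moving frame, where $C$ is damped towards the vacuum. The state in that frame is then compared with the solution of (12), driven by the same noise.

### The moving frame

Let $\hat h_2$ be the normal-ordered quadratic part of $h$. It consists of a term commuting with $N$ and the term $\frac12(S_{jl}a_j^\dagger a_l^\dagger+{\rm H.c.})$, where $S_{jl}=\bar\partial_j\bar\partial_lh$. Put $k(\alpha)=X(\alpha)+\hat h_2$, so that

$$
T^\dagger\hat HT/2D=h(\alpha)+k(\alpha)+i(b_ja_j^\dagger-\bar b_ja_j). \tag{17}
$$

Let $\Pi$ project onto $N\le m$, with $m\ge2$. With $\alpha_s$ from (12), solve the finite-dimensional equation

$$
d\Psi=-(i\Pi k\Pi+2N)\Psi\,ds+2a_j\Psi\,d\bar W_j,\qquad\Pi\Psi=\Psi,\quad\|\Psi_0\|=1. \tag{18}
$$

Again $\|\Psi\|^2$ is a martingale with finite moments of all orders. The process $\alpha_s$ is Gaussian given $\alpha_0$, and all coefficients grow at most polynomially in $\alpha$. The stochastic integrals below therefore have zero mean.

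Write $\sigma=\Psi\Psi^\dagger$ and $\mathcal U\sigma=T(\alpha)\sigma T(\alpha)^\dagger$. Then $\partial_j\mathcal U=\mathcal U[a_j^\dagger,\cdot\,]$ and $\bar\partial_j\mathcal U=-\mathcal U[a_j,\cdot\,]$. By Itô's formula, the drift of $\mathcal U\sigma$ is $\mathcal U$ applied to

$$
\begin{aligned}
&-i[\Pi k\Pi,\sigma]+[b_ja_j^\dagger-\bar b_ja_j,\sigma]-[a_j^\dagger,[a_j,\sigma]]\\
&+\big(4a_j\sigma a_j^\dagger-2[N,\sigma]_+\big)+\big(2[a_j^\dagger,a_j\sigma]-2[a_j,\sigma a_j^\dagger]\big).
\end{aligned}
$$

The second line vanishes: the damping cancels against the cross variation of frame and state. By (17), the drift is $\mathcal L\,\mathcal U\sigma+i\,\mathcal U[k-\Pi k\Pi,\sigma]$.

Set $\hat\rho^{(m)}_s=\mathbb E\,\mathcal U\sigma$. Since $\mathcal L$ is closed and $e^{s\mathcal L}$ is a contraction, variation of constants gives

$$
\|\hat\rho^{(m)}_s-e^{s\mathcal L}\hat\rho_0^{(m)}\|_1\le2\int_0^s\big(\mathbb E\|(1-\Pi)k\Psi\|^2\big)^{1/2}ds'. \tag{19}
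$$

Subtract from $k(\alpha)$ the value of its Weyl symbol at the origin. This is an operator on $Q$ alone and does not contribute to (19). The remaining symbol grows at most quadratically and has bounded derivatives of order $\ge2$, uniformly in $\alpha$. By the Weyl calculus [12], it maps the domain of $N^{3/2}$ boundedly into that of $N^{1/2}$. Therefore

$$
\|(1-\Pi)k\Psi\|\le{\rm const}\cdot m^{-1/2}\|(N+1)^{3/2}\Psi\|, \tag{20}
$$

with a constant independent of $m$ and $\alpha$.

### Few quanta are excited

Let $A_r\Psi$ be the array $(a_{j_1}\cdots a_{j_r}\Psi)$, with the Hilbert-space direct-sum norm. Then $A_r^\dagger A_r=N(N-1)\cdots(N-r+1)$. Put $u_r^2=\mathbb E\|A_r\Psi\|^2$ and $u_0=1$.

The damping in (18) contributes $-4ru_r^2$ to $du_r^2/ds$. The projector $\Pi$ and the number-conserving part of $\hat h_2$ commute with $A_r^\dagger A_r$ and drop out. The rest of $k$, call it $k^\circ$, contributes $2\,\mathrm{Im}\,\mathbb E\langle A_r\Psi,[A_r,k^\circ]\Psi\rangle$.

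Expand this commutator by moving the annihilators to the right. The nested commutators that arise are

$$
\bar\partial_jX+S_{jl}a_l^\dagger,\qquad\bar\partial_i\bar\partial_jX+S_{ij},\qquad\bar\partial_i\bar\partial_j\bar\partial_lX .
$$

Use (6) and $\|a_l^\dagger\Phi\|\le\|\Phi\|+\|A_1\Phi\|$. For $r=1,2,3$ we obtain

$$
\frac{du_r}{ds}\le-r(2-\varepsilon^2)u_r+r(\varepsilon+\varepsilon^2)u_{r-1}+\binom r2\varepsilon^2u_{r-2}+\binom r3\varepsilon^3u_{r-3}, \tag{21}
$$

where terms with a negative index are absent. Since $\varepsilon\le1/4$,

$$
u_1(s)\le e^{-s}u_1(0)+\tfrac23\varepsilon. \tag{22}
$$

If $\Psi_0=|0\rangle\psi_0$, then $u_2\le\frac{64}{93}\varepsilon^2<\varepsilon^2/\sqrt2$. Writing $\Pi_1$ and $\Pi_{\ge2}$ for the projectors onto $N=1$ and $N\ge2$, we have in that case

$$
\big(\mathbb E\|\Pi_1\Psi\|^2\big)^{1/2}\le\tfrac23\varepsilon,\qquad\big(\mathbb E\|\Pi_{\ge2}\Psi\|^2\big)^{1/2}\le\tfrac12\varepsilon^2 \tag{23}
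$$

at all times.

For any $\Psi_0$ with a bounded number of quanta, (21) bounds $u_1,u_2,u_3$ uniformly in $m$. By (19) and (20), $\hat\rho_s^{(m)}\to\hat\rho_s$ in trace norm as $m\to\infty$, uniformly on bounded time intervals. For $\Psi_0=|0\rangle\psi_0$ the convergence is also uniform in $\varrho_0$. In particular, $e^{s\mathcal L}$ preserves the trace.

### Proof of Theorem 1

The inverse of $2+i[G,\cdot\,]$ has norm at most $1/2$, by its integral representation in (9). Differentiating (10) and using (6) gives

$$
\|M\|_\Sigma\le\tfrac12\varepsilon,\qquad\|M'\|_\Sigma\le\varepsilon^2,\qquad\|M''\|_\Sigma\le3\varepsilon^3.
$$

It follows that

$$
\|Y\|\le\tfrac14\varepsilon^2,\qquad\|Y'\|_\Sigma\le\varepsilon^3,\qquad\|Y''\|_\Sigma\le5\varepsilon^4,\qquad\|Z\|\le\varepsilon^2. \tag{24}
$$

Take $\Psi_0=|0\rangle\psi_0$. With $|j\rangle=a_j^\dagger|0\rangle$, define a map from $Q$ into $C\otimes Q$ by

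$$
V(\alpha)=|0\rangle\,(1-\tfrac12Y)+|j\rangle\,M_j. \tag{25}
$$

Since $V^\dagger V=1+Y^2/4$, we have $\|V\|\le1.001$.

I claim that the overlap of $\Psi$ with $V\psi$ decays only at order $\varepsilon^4$, apart from a term proportional to $|b|$. Let $\mathcal A=\partial_j\bar\partial_j+b_j\partial_j+\bar b_j\bar\partial_j$. Itô's formula for (12) and (18) gives

$$
\frac d{ds}\mathbb E\langle\Psi,V\psi\rangle=\mathbb E\langle\Psi,R\psi\rangle,
$$

$$
R=(ik-2N)V-V(iG+Z)+2a_j^\dagger(\bar\partial_jV+2VM_j)+2(\partial_jV)M_j+\mathcal AV. \tag{26}
$$

The required matrix elements are

$$
\langle0|k|0\rangle=G,\qquad\langle j|k|0\rangle=B_j,\qquad\langle j|k|l\rangle=\delta_{jl}G+\Gamma_{jl},
$$

where $\Gamma_{jl}=\bar\partial_j\partial_l(G+h)$ and $\|\Gamma\|_\Sigma\le\varepsilon^2$. I estimate $R$ sector by sector.

*No quanta.* Here

$$
\langle0|R=\Big(-\tfrac i2[G,Y]+iB_j^\dagger M_j-Z\Big)+\tfrac12YZ-(\partial_jY)M_j-\tfrac12\mathcal AY.
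$$

Eq. (10) and its adjoint give $i[G,Y]=-4Y+iB_j^\dagger M_j-iM_j^\dagger B_j$, so the bracket vanishes. By (24),

$$
\|\langle0|R\|\le(\tfrac18+\tfrac12+\tfrac52)\varepsilon^4+|b|\varepsilon^3\le4\varepsilon^4+|b|\varepsilon^3. \tag{27}
$$

*One quantum.* Here

$$
\begin{aligned}
\langle j|R={}&\big(iB_j+i[G,M_j]+2M_j\big)-\tfrac i2B_jY+i\Gamma_{jl}M_l-M_jZ\\
&-\bar\partial_jY-2YM_j+2(\partial_lM_j)M_l+\mathcal AM_j.
\end{aligned}
$$

The bracket vanishes by (10). Bounding the other terms in order,

$$
\|\Pi_1R\|\le(\tfrac18+\tfrac12+\tfrac12+1+\tfrac14+1+3)\varepsilon^3+2|b|\varepsilon^2\le7\varepsilon^3+2|b|\varepsilon^2. \tag{28}
$$

*Two or more quanta.* Here

$$
\Pi_{\ge2}R=i\Pi_{\ge2}XV+\tfrac i2S_{jl}a_j^\dagger a_l^\dagger V+2a_j^\dagger|l\rangle(\bar\partial_jM_l+2M_lM_j).
$$

For the first term use $\|\Pi_{\ge2}\Phi\|\le\|A_2\Phi\|/\sqrt2$ together with

$$
a_ia_jXV=(\bar\partial_i\bar\partial_jX)V+(\bar\partial_iX)|0\rangle M_j+(\bar\partial_jX)|0\rangle M_i .
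$$

The three terms have norms at most $(\|V\|+1)\varepsilon^2/\sqrt2$, $\sqrt6\,\|V\|\varepsilon^2/2$ and $3\sqrt2\,\varepsilon^2$. Thus

$$
\|\Pi_{\ge2}R\|\le7\varepsilon^2. \tag{29}
$$

The larger residuals lie in the sectors that $\Psi$ rarely occupies. Let $\beta^2=\mathbb E\,|b|^2\|\psi\|^2$, the mean of $|b|^2$ in $\varrho_s$. The Schwarz inequality, (23) and (27)–(29) yield

$$
|\mathbb E\langle\Psi,R\psi\rangle|\le(4\varepsilon^4+\beta\varepsilon^3)+\tfrac23\varepsilon(7\varepsilon^3+2\beta\varepsilon^2)+\tfrac72\varepsilon^4=\tfrac{73}6\varepsilon^4+\tfrac73\beta\varepsilon^3.
$$

Initially the overlap is at least $1-\varepsilon^2/8$. At the final time, replacing $V\psi$ by $|0\rangle\psi$ changes it by at most $\varepsilon^2/8+\varepsilon^2/3$, again by (23).

Now apply (8) to $T(\alpha)\Psi$ and $|\alpha\rangle\psi$, whose mean dyads are $\hat\rho^{(m)}_s$ and $\mathcal P\varrho_s$. Letting $m\to\infty$,

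$$
d_B(\hat\rho_s,\mathcal P\varrho_s)^2\le2\varepsilon^2+25\varepsilon^4s+5\varepsilon^3\int_0^s\beta\,ds'. \tag{30}
$$

Substituting $\varepsilon^2=\hbar/2\lambda^2$, $s=2Dt/\hbar$ and $\int\beta\,ds'=L_t/\sqrt{2\hbar}$ gives (15). ∎

### Proof of Theorem 2

(a) Put $\alpha_0=\langle a\rangle$. The mean of $N$ in $T(\alpha_0)^\dagger\hat\rho_0T(\alpha_0)$ is at most $\Delta^2/2\hbar$. Projecting this state onto a bounded number of quanta and normalizing it does not increase that mean. By continuity it suffices to treat such projected states. Represent one of them as $\mathbb E\Psi_0\Psi_0^\dagger$ and solve (18).

Let $\pi_*\le u_1^2$ be the mean square norm of the non-vacuum part of $\Psi$. We may assume $\pi_*<1$, since otherwise the bound below is trivial. The random pair $(\alpha,\langle0|\Psi\rangle/\sqrt{1-\pi_*})$ defines a hybrid state. By (8),

$$
d_{\rm hyb}(\hat\rho^{(m)}_s)^2\le2-2\sqrt{1-\pi_*}\le2u_1^2.
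$$

Eq. (22) and the limit $m\to\infty$ give (16).

(b) Eq. (18) is linear, so $\Psi_s=J_s\Psi_0$. The random matrix $J_s$ is invertible and depends only on $\alpha_0$ and the noise. Let $E$ range over the Grassmannian of subspaces of dimension $\dim Q$ in the range of $\Pi$.

By polar decomposition, each $E$ is the image of an isometry $I_E$ on $Q$ such that $\Theta_E=\langle0|I_E\ge0$. These isometries form a compact set that maps continuously onto the Grassmannian, so $I_E$ can be chosen as a Borel function of $E$. For any starting point $(\alpha_0,E_0)$ put

$$
E_s=J_sE_0,\qquad K_s=I_{E_s}^\dagger J_sI_{E_0},\qquad\text{so that}\qquad J_sI_{E_0}=I_{E_s}K_s.
$$

The pair $(\alpha_s,E_s)$ is a Markov process. The $K_s$ compose multiplicatively along its paths, and $\mathbb EK_s^\dagger K_s=1$. Hence the kernels $\rho_Q\mapsto\mathbb E[K_s\rho_QK_s^\dagger;(\alpha_s,E_s)\in\cdot\,]$ form a completely positive, trace-preserving hybrid semigroup.

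Choose $E_0=|0\rangle\otimes Q$, for which $I_{E_0}=|0\rangle$, and put $\tilde\psi=K_s\psi_0$. Then $\Psi=I_{E_s}\tilde\psi$. Since $0\le\Theta_{E_s}\le1$,

$$
\langle\Psi,|0\rangle\tilde\psi\rangle=\langle\tilde\psi,\Theta_{E_s}\tilde\psi\rangle\ge\|\Theta_{E_s}\tilde\psi\|^2\ge\|\Psi\|^2-\langle\Psi,N\Psi\rangle .
$$

By (8) and (22), $d_B(\hat\rho_s^{(m)},\mathcal P\tilde\varrho_s)\le\sqrt8\,\varepsilon/3<\varepsilon$. Finally, take $m$ so large that the truncation error up to $t_*$ fits into the remaining margin. ∎

### Relation to earlier work

Diósi's hybrid state [1] is the Husimi density $\langle\alpha|\hat\rho_t|\alpha\rangle/\pi^n$. By Theorem 1 it lies within $2d_B$, in integrated trace norm, of the Gaussian smoothing of $\varrho_t$. His robustness statement thus becomes a quantitative one, for all bounded observables and for a dynamics that needs no analyticity condition. The price is the noise in (2), and the Proposition shows that this price cannot be avoided.

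The closest work is that of Layton and Oppenheim [6]. They collapse $C$ onto coherent states at intervals $\tau$ and obtain a completely positive generator in the limit $\hbar,\tau\to0$ at fixed $\hbar/\tau$. Their Lindblad operators are also time averages of the force. I know of no error estimate for that limit. They cite continuous decoherence of the type (2) as a case in which such a scaling does not by itself give a hybrid limit. Theorem 1 shows that this model does have one, if solutions are compared instead of generators.

Halliwell, and Diósi and Halliwell [5], linked the back-reaction to continuous measurement in linearly coupled models. Layton [7] gives an exact hybrid form of a linear model with additional noise on $Q$. Tomizuka and Takeda [8] give positivity conditions for a second-order influence functional.

For scalar Hamiltonians, Hernández, Ranard and Riedel proved quantum–classical correspondence when $D\gg\hbar^{4/3}$ [9] and showed this threshold to be sharp up to logarithms [10]; see also [11]. Their results cover much weaker noise than mine but have no quantum partner. The comparison shows that back-reaction moves the threshold from $\hbar^{4/3}$ to $\hbar^{1/2}$. Eq. (16) is an approximate, interacting counterpart of the positivity theorem of Diósi and Kiefer for a free particle [15].

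Two tools are borrowed. The moving frame is a variant of the moving basis of quantum state diffusion [16]. Operators of the form (10), with the energy shift $\Lambda$, occur in the elimination of damped bosonic modes by Jäger et al. [17]. What is new here is the hybrid equation (11) as a controlled consequence of (2), the overlap estimate behind (30), and the matching upper and lower bounds.

## 6. Outlook

Within the model (2), the order of the least possible error and the noise threshold for moving the cut are now known. Some questions remain open. In the window $\hbar^{1/2}\ll D\lesssim\hbar^{1/3}$, accuracy at macroscopic times is proved only for the dynamics of Theorem 2(b). That dynamics needs auxiliary classical variables and is not meant for computation. I do not know whether (11) fails in this window, or whether the growth in time of (15) is optimal. The lower bound concerns the instants just after a coupling starts to act, so a description required only at typical times might tolerate weaker noise.

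The proofs assume bounded interaction forces, a finite-dimensional $Q$, and diffusion in both position and momentum. Removing the last assumption, as has been done for scalar systems by Smith [11], would cover ordinary collisional decoherence.

## References

1. L. Diósi, *On hybrid dynamics of the Copenhagen dichotomic world*, arXiv preprint (March 1999).
2. L. Diósi, N. Gisin and W. T. Strunz, Phys. Rev. A **61**, 022108 (2000); quant-ph/9902069.
3. L. Diósi, quant-ph/9503023; Phys. Rev. A **107**, 062206 (2023).
4. J. Oppenheim, C. Sparaciari, B. Šoda and Z. Weller-Davies, arXiv:2203.01332.
5. J. J. Halliwell, quant-ph/9705005; L. Diósi and J. J. Halliwell, Phys. Rev. Lett. **81**, 2846 (1998).
6. I. Layton and J. Oppenheim, *The classical-quantum limit*, arXiv:2310.18271.
7. I. Layton, arXiv:2604.08024.
8. S. Tomizuka and H. Takeda, arXiv:2604.06891.
9. F. Hernández, D. Ranard and C. J. Riedel, arXiv:2306.13717 and arXiv:2307.05326.
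10. F. Hernández, D. Ranard and C. J. Riedel, arXiv:2512.17623.
11. J. Galkowski, Z. Huang and M. Zworski, arXiv:2403.09345; Z. Li, arXiv:2408.16953; H. F. Smith, arXiv:2601.04489.
12. M. Zworski, *Semiclassical Analysis* (AMS, 2012).
13. E. B. Davies, Rep. Math. Phys. **11**, 169 (1977).
14. A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976).
15. L. Diósi and C. Kiefer, J. Phys. A **35**, 2675 (2002).
16. R. Schack, T. A. Brun and I. C. Percival, quant-ph/9506039; T. Steimle, G. Alber and I. C. Percival, J. Phys. A **28**, L491 (1995).
17. S. B. Jäger, T. Schmit, G. Morigi, M. J. Holland and R. Betzholz, Phys. Rev. Lett. **129**, 063601 (2022).
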